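\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\bullet$\vspace{0.25cm}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\X{{\mathcal X}}
\def\PP{{\mathcal P}}
\def\p{{\mathsf p}}
\def\1{{\mathbf 1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}

\title{Mean-field limit for spiking neurons with plastic synapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the large size limit of a network of $N$ spiking neurons
with spike-timing-dependent plasticity. Each neuron receives on average $K$
synapses and fires at a rate which depends on its input. Each synapse is modified,
possibly at random, according to the spike times of the two neurons that it
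connects. The synapses may have strength $1/K$ or, if they are centered,
$1/\sqrt K$. No separation of time scales is assumed.

We show that, with an error of order $K^{-1/2}$ uniformly in $N\ge K$, the
neurons are independent and their common law is the unique solution of a
self-consistent equation on the space of spike trains. This settles the
convergence problem posed by Helson, Tanr\'e and Veltz for their stochastic
plasticity model. The limit exists and is deterministic, but it does not solve the
McKean--Vlasov system proposed for it.
\end{abstract}

\section{Introduction}

This paper is about the mean-field description of spiking networks whose synapses
learn. Each of the $N$ neurons fires at a rate determined by its own past and by
the input that it receives. The input is a sum of contributions, one for each
incoming synapse. The synapse from $j$ to $i$ is strengthened or weakened when one
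of the two neurons fires, by an amount which depends on the timing of their spikes.
This mechanism is called {\sl spike-timing-dependent plasticity} (STDP), see Bi and
Poo (1998). The synapses outnumber the neurons, a single spike acts on all the
synapses of a neuron at once, and these changes feed back on the firing rates.

For fixed and identical synapses the limit $N\to\infty$ is described by a nonlinear
PDE, see De Masi et al.\ (2015) and Fournier and L\"ocherbach (2016). STDP has mostly
been analyzed by supposing that the synapses are much slower than the neurons, as in
Kempter et al.\ (1999), Helson (2017) and Robert and Vignoud (2021). Recently Helson,
Tanr\'e and Veltz (2025) considered a network with stochastic STDP and no separation
of time scales. They describe a neuron by its state, the time since its last spike,
and the empirical law of its incoming weights and of the corresponding presynaptic
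states. They derive a McKean--Vlasov system for this triple as a candidate for the
limit and compare it with simulations. They leave open the uniqueness of the solution
of such an equation and the convergence of the network to a deterministic limit which
solves it.

We answer these questions. Theorems \ref{theo:1} and \ref{theo:2} show that, for a
general class of local plasticity rules, the network has a unique deterministic limit
and approaches it at rate $K^{-1/2}$, where $K$ is the mean number of synapses per
neuron. They also cover plastic synapses of strength $1/\sqrt K$. The limit neuron then
feels a Gaussian input whose covariance depends on its own past spikes. Theorem
\ref{theo:3} deduces the convergence of the model of Helson, Tanr\'e and Veltz. Theorem
\ref{theo:4} shows that its limit does {\sl not} satisfy the proposed system, for any
nondegenerate choice of the parameters. The reason is that the past spikes of a neuron
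are recorded both in its outgoing and in its incoming synapses. Its firing rate is
therefore correlated with its outgoing weights, even when the time of its last spike is
known.

It is known that adaptive edges lead to path dependent limits. The closest result is
due to MacLaurin (2024), who treats finite state vertices and edges on the complete
graph, the edges jumping at their own random times. For differential equations and
diffusions we refer to Throm (2025), Zhou (2025), Fournier and Zhou (2026) and
Cabrera-Nyst and Poyato (2026). Avitabile and MacLaurin (2026) obtain an autonomous
limit when the edges ignore the postsynaptic neuron. In these works the input is an
average over the edges, and the edges do not jump together with the vertices. Gaussian
limits for {\sl frozen} couplings of strength $1/\sqrt N$ go back to Sompolinsky et al.\
(1988), with proofs by Ben Arous and Guionnet (1995) for spin glasses and by Moynot and
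Samuelides (2002) for neural networks in discrete time. Clark and Abbott (2024) add
Hebbian couplings of strength $1/N$ to such a rate model, by methods of theoretical
physics. We know of no earlier limit theorem for spiking networks in which the synapses
of strength $1/\sqrt K$ are themselves plastic.

The usual proof of a mean-field limit couples the network with independent neurons,
see Sznitman (1991). With strong synapses it cannot be applied directly. If a fraction
$\epsilon$ of the neurons behave differently in the two systems, the inputs differ by
about $\sqrt\epsilon$, and Gronwall's lemma gives nothing. We therefore first average
the likelihood over the synaptic randomness, as in Ben Arous and Guionnet (1995), and
compare the result with its Gaussian counterpart by Lindeberg's method, as in Dembo et
al.\ (2021). The averaged network has rates which are Lipschitz in the empirical law of
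the spike trains, up to an error $K^{-1/2}$. We then couple it with independent neurons.
Following De Masi et al.\ (2015), we count the ``bad'' labels, whose spikes differ in
the two systems, and discard the event that too many clocks ring.

The model and the results are given in Section \ref{sec:def}. In Section \ref{sec:av}
we average over the synapses. Theorem \ref{theo:1} is proved in Section \ref{sec:lim}
and Theorem \ref{theo:2} in Section \ref{sec:cou}. Sections \ref{sec:stdp} and
\ref{sec:fail} prove Theorems \ref{theo:3} and \ref{theo:4}. The Gaussian comparison is
postponed to Appendix \ref{sec:app}.

\section{The model and the main results}\label{sec:def}

We fix $T>0$ and a finite set $\A$ of types of events, for instance ``spike'' and
``return to rest''. A {\sl history} $x$ consists of an initial state, which belongs to a
standard Borel space, and of finitely many events $(\tau_k,a_k)$, $1\le k\le n(x)$, with
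$0<\tau_1<\tau_2<\dots\le T$ and $a_k\in\A$. The initial state may include a position or
a cell type. We call $\X$ the space of histories and write $x^t$ for the history $x$
with the events at times $\ge t$ deleted. A function of $t$ and of some histories is
{\sl nonanticipating} if it is measurable and depends on each history $x$ only through
$x^t$.

Let $1\le K\le N$. The neurons have histories $X_1,\dots,X_N$, whose initial states are
i.i.d.\ with a fixed law. For $i\ne j$, let $\chi_{ij}$ be a Bernoulli variable of
parameter $K/N$, which tells whether there is a synapse from $j$ to $i$. Let $\eta_{ij}$,
with law $\pi$ on a standard Borel space, contain all the randomness of this synapse.
These variables are independent of each other and of the initial states. The input of
neuron $i$ is
\begin{equation}\label{eq:input}
I_i(t)=\sum_{j\ne i}\chi_{ij}\Big[\frac1K\,h_t(X_i,X_j,\eta_{ij})
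+\frac1{\sqrt K}\,g_t(X_i,X_j,\eta_{ij})\Big],
\end{equation}
and, conditionally on $(\chi,\eta)$, neuron $i$ has an event of type $a$ at rate
$\alpha_a(t,X_i,I_i(t))$. The plasticity rule is encoded in the real valued functions
$h$ and $g$. We suppose that the following holds for some $b\ge2$.

\begin{ass}\label{ass:1}
The functions $h$ and $g$ are nonanticipating and
$$
|h_t(x,y,\eta)|+|g_t(x,y,\eta)|\le b^{1+n(x^t)+n(y^t)},\qquad
\int g_t(x,y,\eta)\,\pi(d\eta)=0 .
$$
\end{ass}

\begin{ass}\label{ass:2}
The rates $\alpha_a(t,x,u)$ are nonanticipating, take values in $[0,b]$, and one of the
following conditions holds.
\begin{enumerate}
\item[(a)] $K=N$, $g=0$, and $\alpha_a(t,x,\cdot)$ is $b$-Lipschitz.
\item[(b)] For each $(a,t,x)$, either $\alpha_a(t,x,\cdot)\equiv0$, or
$\alpha_a(t,x,\cdot)\ge1/b$ is of class $C^3$ with its first three derivatives bounded
by $b$.
\end{enumerate}
\end{ass}

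For example, let $W_t(x,y,\eta)$ be a weight updated by any rule at the spikes of the
postsynaptic history $x$ and of the presynaptic history $y$, and bounded by an exponential
of their numbers. The sum of $e^{-\gamma(t-\tau)}W_{\tau-}$ over the spikes $\tau<t$ of $y$
which follow the last spike of $x^t$ is an admissible $h_t$. The input \eqref{eq:input} is
then a membrane potential with leak $\gamma\ge0$ and reset. The same sum multiplied by an
independent fair sign is an admissible $g_t$. No regularity in the histories is required,
so delays and refractory periods are allowed.

To describe the limit, let $\p$ be the law on $\X$ under which the initial state has the
given law and the events of each type form independent Poisson processes of rate one. For
rates $\lambda=(\lambda_a(s))$ and a measurable input $u=(u(s))$ we put
\begin{equation}\label{eq:lik}
\begin{split}
\ell_t(x,\lambda)&=\prod_{k:\,\tau_k<t}\lambda_{a_k}(\tau_k)\;
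\exp\Big\{\int_0^t\sum_a\big(1-\lambda_a(s)\big)ds\Big\},\\
\Lambda_t(x,u)&=\ell_t\big(x,\alpha(\cdot,x,u(\cdot))\big).
\end{split}
\end{equation}
Thus $\Lambda_T(x,u)$ is the likelihood of the history $x$ for a neuron with input $u$.
We can now guess the limit. If a neuron has history $x$ and its presynaptic histories are
sampled independently from a law $\nu$, then \eqref{eq:input} is approximately Gaussian,
with mean and covariance
\begin{equation}\label{eq:mQ}
\begin{split}
m_t(x;\nu)&=\iint h_t(x,y,\eta)\,\pi(d\eta)\nu(dy),\\
Q_{s,t}(x;\nu)&=\iint g_s(x,y,\eta)\,g_t(x,y,\eta)\,\pi(d\eta)\nu(dy).
\end{split}
\end{equation}
When $\int b^{2n(y)}\nu(dy)<\infty$ such a process is given by
\begin{equation}\label{eq:U}
U_t(x;\nu)=m_t(x;\nu)+\sum_k\zeta_k\,\langle g_t(x,\cdot,\cdot),e_k\rangle ,
\end{equation}
where $(e_k)$ is an orthonormal basis of $L^2(\nu\otimes\pi)$ and the $\zeta_k$ are i.i.d.\
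standard Gaussian variables. The series converges almost surely for each $(t,x)$ and is
set to zero where it diverges. In this way $U$ is jointly measurable and nonanticipating.

\begin{defin}
A probability $\mu$ on $\X$ with $\int b^{2n(x)}\mu(dx)<\infty$ is self-consistent if
\begin{equation}\label{eq:fix}
\mu(dx)=E\big[\Lambda_T\big(x,U(x;\mu)\big)\big]\,\p(dx).
\end{equation}
\end{defin}
In words, $\mu$ is the law of a single neuron $X$ which, given $(\zeta_k)$, has rates
$\alpha_a(t,X,U_t(X;\mu))$.

\begin{theo}\label{theo:1}
Under Assumptions \ref{ass:1} and \ref{ass:2} there is exactly one self-consistent law
$\mu$.
\end{theo}

\begin{theo}\label{theo:2}
Under Assumptions \ref{ass:1} and \ref{ass:2} there is a constant $C$, depending only on
$b$, $T$ and $|\A|$, with the following properties.
\begin{enumerate}
\item The network can be coupled with i.i.d.\ histories $\bar X_1,\dots,\bar X_N$ of law
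$\mu$ in such a way that, for every $i$,
\begin{equation}\label{eq:chaos}
P\big[X_i\ne\bar X_i\big]\le\frac C{\sqrt K}.
\end{equation}
\item For every $i$ and every measurable $\phi$ with $|\phi|\le1$,
\begin{equation}\label{eq:row}
E\Big|\frac1K\sum_{j\ne i}\chi_{ij}\,\phi(X_i,X_j,\eta_{ij})
-\iint\phi(X_i,y,\eta)\,\pi(d\eta)\mu(dy)\Big|\le\frac C{\sqrt K}.
\end{equation}
\end{enumerate}
\end{theo}

By \eqref{eq:chaos}, the law of $k$ given neurons is within $Ck/\sqrt K$ of
$\mu^{\otimes k}$ in total variation. The bound \eqref{eq:row} describes the distribution
of the synapses of a neuron. Its order cannot be improved, as one sees by taking $h=g=0$
and for $\phi$ a fair sign depending only on $\eta$.

\begin{rem}
The centering of $g$ is required for each pair of histories. Theorem \ref{theo:2} therefore
does not cover balanced networks in which large mean inputs from excitatory and inhibitory
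populations cancel each other dynamically.
\end{rem}

We now turn to the model of Helson, Tanr\'e and Veltz (2025), which we call the {\sl
stochastic STDP network}. Neuron $i$ has a state $V^i_t\in\{0,1\}$ and an age $S^i_t\ge0$,
which grows at unit speed. The weight $W_t^{ij}$ from $j$ to $i$ is an integer. If $V^i=0$,
the neuron spikes at rate
$$
f\Big(\frac1N\sum_jW^{ij}_{t-}V^j_{t-}\Big),
$$
and then $(V^i,S^i)$ is set to $(1,0)$. If $V^i=1$, it returns to $V^i=0$ at rate $\beta>0$.
At a spike of $i$, independently for all $j\ne i$,
\begin{align*}
W^{ij}&\to W^{ij}+1\quad\text{with probability }p^+(S^j,W^{ij}),\\
W^{ji}&\to W^{ji}-1\quad\text{with probability }p^-(S^j,W^{ji}).
\end{align*}
The weights $W^{ii}$ play no role in the dynamics. We suppose that $f\ge0$ is bounded and
Lipschitz and that $p^\pm$ are measurable. The pairs $(V_0^i,S_0^i)$ are i.i.d.\ copies of
$(V_0,S_0)$, and the $W^{ij}_0$ are, independently, i.i.d.\ copies of a bounded variable
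$W_0$. The objects of interest are
$$
\xi^{i,N}_t=\frac1N\sum_j\delta_{(V^j_t,S^j_t,W^{ij}_t)},\qquad
\mu^N_t=\frac1N\sum_i\delta_{(V^i_t,S^i_t,\xi_t^{i,N})}.
$$

We check in Section \ref{sec:stdp} that this is a special case of \eqref{eq:input}, with
$W^{ij}_t=W_t(X_i,X_j,\eta_{ij})$. Let $\mu$ be its self-consistent law and let $Y$ and
$\eta$ be independent with laws $\mu$ and $\pi$. We define
\begin{equation}\label{eq:xi}
\begin{split}
\xi_t[x]&=\text{law of }\big(V_t(Y),S_t(Y),W_t(x,Y,\eta)\big),\\
\mu_t^*&=\text{law of }\big(V_t(Y),S_t(Y),\xi_t[Y]\big).
\end{split}
\end{equation}
We metrize weak convergence by $d(\xi,\xi')=\sum_{k\ge1}2^{-k}|\xi(\phi_k)-\xi'(\phi_k)|$,
where $(\phi_k)$ is a convergence determining sequence of continuous functions bounded by
one.

\begin{theo}\label{theo:3}
For the stochastic STDP network, all $t\le T$, and every measurable $\Psi(v,s,\xi)$ which is
bounded by one and $1$-Lipschitz in $\xi$,
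$$
E\,d\big(\xi^{i,N}_t,\xi_t[X_i]\big)\le\frac C{\sqrt N},\qquad
E\big|\mu^N_t(\Psi)-\mu^*_t(\Psi)\big|\le\frac C{\sqrt N}.
$$
In particular $\mu^N_t$ converges weakly, in probability, to $\mu^*_t$.
\end{theo}

The system proposed by Helson, Tanr\'e and Veltz is for a process $(V_t,S_t,\xi_t)$, in which
$(V,S)$ evolves as above with spiking rate $f(\int vw\,d\xi_t)$. It includes the requirement
that, between the spikes of this typical neuron,
$$
(\partial_t+\partial_s)\,\xi_t(0,s,w)=\beta\,\xi_t(1,s,w)-a_t(s)\,\xi_t(0,s,w),
\qquad\xi_t(0,0,w)=0 .
$$
Here $a_t(s)$ is the conditional mean of $f(\int vw\,d\xi_t)$ given $V_t=0$ and $S_t=s$. We
shall only use the integrated form of this equation. It says that, before the first spike,
the quantity
\begin{equation}\label{eq:defect}
\begin{split}
\mathcal E_t(w)={}&\xi_t(0,\R_+,w)-\xi_0(0,\R_+,w)\\
&-\int_0^t\Big[\beta\,\xi_r(1,\R_+,w)-\int a_r(s)\,\xi_r(0,ds,w)\Big]dr
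\end{split}
\end{equation}
vanishes for all $w\in\Z$.

\begin{ass}\label{ass:3}
The function $f$ is strictly increasing, $0<P[V_0=0]<1$, and $p^\pm$ are continuous in $s$.
There is $w_0$ with $P[W_0=w_0]>0$ such that $p^\pm(s,w)>0$ whenever $|w-w_0|\le1$.
\end{ass}

This holds for the sigmoid rate and the exponential STDP windows used by Helson, Tanr\'e and
Veltz, as soon as $W_0$ lies strictly between the bounds on the weights with positive
probability. It puts no restriction on the law of $S_0$ given $V_0$.

\begin{theo}\label{theo:4}
Consider the stochastic STDP network under Assumption \ref{ass:3}. Let $x$ be a history with
initial age $s_0$ and no spike. Compute \eqref{eq:defect} with $\xi_t=\xi_t[x]$ and with $a_t$
given by the law $\mu^*_t$. Then
\begin{equation}\label{eq:t5}
\sum_ww\,\mathcal E_t(w)=\kappa(s_0)\,t^5+o(t^5)\quad\text{as }t\to0,
\end{equation}
where $\kappa(s_0)>0$ is given by \eqref{eq:kappa}. As a consequence, no solution of the system
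of Helson, Tanr\'e and Veltz has the laws $(\mu^*_t)_{t\le T}$ as its time marginals.
\end{theo}

\begin{rem}
The mechanism is transparent when $p^\pm$ are constants. If $k_t$ is the number of spikes up
to time $t$, the mean of $W_t(x,y,\eta)$ is $EW_0+p^+k_t(x)-p^-k_t(y)$. Among the neurons of a
given age, those which have fired more often have larger inputs and smaller outgoing weights.
The rate $a_t(s)$ averages over them as if the two were unrelated. Theorem \ref{theo:4} shows
that the proposed system is not the limit. It does not exclude that it is a good numerical
approximation.
\end{rem}

In what follows $C$ is a constant which may change from line to line and never depends on $N$
or $K$.

\section{Averaging over the synapses}\label{sec:av}

We use the following classical fact, see Jacod (1975) or Br\'emaud (1981), Chapter VI. Given
bounded nonanticipating rates $\lambda_{i,a}(t,\mathbf x)$, $\mathbf x\in\X^N$, there is a
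unique law on $\X^N$ with these rates and with our initial law. The law of $(X_1^t,\dots,X_N^t)$
has density
\begin{equation}\label{eq:jacod}
\prod_{i=1}^N\ell_t\big(x_i,\lambda_i(\cdot,\mathbf x)\big)
\end{equation}
with respect to the corresponding law under $\p^{\otimes N}$.

Suppose first that Assumption \ref{ass:2}(b) holds. Call $x$ {\sl admissible} if
$\alpha_{a_k}(\tau_k,x,\cdot)\not\equiv0$ for all its events. Let $F_t(x,u)$ be $\Lambda_t(x,u)$
with every identically vanishing factor replaced by one. Then $F_t=\Lambda_t$ on admissible
histories, and
\begin{equation}\label{eq:Fbound}
C^{-1}b^{-n(x^t)}\le F_t(x,u)\le C\,b^{n(x^t)} .
\end{equation}
For a random input $U$ we define the averaged rate
\begin{equation}\label{eq:Gamma}
\Gamma_a(t,x\,|\,U)=\frac{E\big[\alpha_a(t,x,U(t))\,F_t(x,U)\big]}{E\big[F_t(x,U)\big]}\in[0,b].
\end{equation}

\begin{lem}\label{lem:av}
Grant Assumption \ref{ass:2}(b). Let $Z_1,\dots,Z_N$ be independent of each other and of the
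initial states. Suppose that, given $Z$, neuron $i$ has rates $\alpha_a(t,X_i,u_i(t,X,Z_i))$,
with $u_i$ nonanticipating. Then the law of $X$ is the law with rates
$$
\lambda_{i,a}(t,\mathbf x)=\Gamma_a\big(t,x_i\,|\,u_i(\cdot,\mathbf x,Z_i)\big).
$$
Moreover the conditional law of $Z_i$ given $X$ has density at most $Cb^{2n(X_i)}$ with respect
to the law of $Z_i$.
\end{lem}

\begin{proof}
By \eqref{eq:jacod}, the density of $(X,Z)$ with respect to the product of $\p^{\otimes N}$ and
the law of $Z$ is $\prod_i\Lambda_T(x_i,u_i(\cdot,\mathbf x,z_i))$. The $i$-th factor depends on
$z$ only through $z_i$. With \eqref{eq:Fbound} this gives the last assertion. It also shows that,
on admissible histories, $X$ has density $\prod_iL_i(T)$, where
$L_i(t)=E F_t(x_i,u_i(\cdot,\mathbf x,Z_i))$.

We have $L_i(0)=1$. Between the events of $x_i$, Fubini's theorem shows that $L_i$ is absolutely
continuous with $L_i'=\sum_a(1-\lambda_{i,a})L_i$. At an event $(\tau,a)$ of $x_i$ it is
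multiplied by $\lambda_{i,a}(\tau,\mathbf x)$. Hence $L_i(T)=\ell_T(x_i,\lambda_i)$. If some $x_i$
is not admissible, both the density of $X$ and \eqref{eq:jacod} vanish, outside a null set.
\end{proof}

For fixed $t$ and $x$, let $\vartheta=\vartheta_{t,x}$ be the sum of the Lebesgue measure on
$[0,t]$ and of unit masses at $t$ and at the times $\tau_k<t$. Its total mass is at most
$T+1+n(x^t)$. For functions $m(s)$ and $Q(s,s')$ we put
$$
\|m,Q\|_{t,x}=\int\big(|m(s)|+|Q(s,s)|\big)\vartheta(ds)+\iint|Q(s,s')|\,\vartheta(ds)\vartheta(ds').
$$

\begin{lem}\label{lem:gauss}
Grant Assumption \ref{ass:2}(b). Let $U=m+\sum_jY_j$, where $m$ is bounded and the $Y_j$ are
finitely many independent, centered, jointly measurable processes with
$\sup_sE|Y_j(s)|^3<\infty$. Let $Q$ be the covariance of $U$. Let $U'$ be a jointly measurable
Gaussian process with bounded mean $m'$ and bounded covariance $Q'$. Then
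\begin{multline*}
\big|\Gamma_a(t,x\,|\,U)-\Gamma_a(t,x\,|\,U')\big|\\
\le C^{1+n(x^t)}\Big(\|m-m',Q-Q'\|_{t,x}+\sum_j\int E|Y_j|^3d\vartheta\Big).
\end{multline*}
If $U$ is Gaussian, the last sum can be omitted.
\end{lem}
The proof is given in Appendix \ref{sec:app}.

We now return to both cases of Assumption \ref{ass:2}. Let $\PP$ be the set of probabilities on
$\X$ with density at most $e^{|\A|T}b^{n(x)}$ with respect to $\p$. Each exponential moment of
$n(x)$ is bounded uniformly on $\PP$. For $\nu\in\PP$ we put
$$
\Gamma_a(t,x;\nu)=\begin{cases}\alpha_a(t,x,m_t(x;\nu))&\text{in case (a),}\\
\Gamma_a(t,x\,|\,U(x;\nu))&\text{in case (b).}\end{cases}
$$
In case (b) we call $\Gamma^N_{i,a}(t,\mathbf x)$ the rates of the network given by Lemma
\ref{lem:av} with $Z_i=(\chi_{ij},\eta_{ij})_{j\ne i}$. The expressions \eqref{eq:mQ} are linear
in $\nu$, so they make sense for signed measures $\rho$. We write $\rho^t$ for the image of
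$\rho$ under $y\mapsto y^t$, and
$$
\Delta_t(x;\rho)=\|m(x;\rho),Q(x;\rho)\|_{t,x},\qquad
\nu_i^{\mathbf x}=\frac1N\sum_{j\ne i}\delta_{x_j}.
$$

\begin{prop}\label{prop:stab}
There is $c\ge b$, depending only on $b$, $T$ and $|\A|$, such that with $\omega(x)=c^{1+n(x)}$
and for all $\nu,\nu'\in\PP$,
\begin{align}
\Delta_t(x;\rho)&\le\omega(x^t)\int\omega\,d|\rho^t|,\label{eq:s1}\\
|\Gamma_a(t,x;\nu)-\Gamma_a(t,x;\nu')|&\le\omega(x^t)\,\Delta_t(x;\nu-\nu'),\label{eq:s2}\\
\int\Delta_t(x;\nu_i^{\mathbf y}-\nu)\,\nu^{\otimes N}(d\mathbf y)&\le C\omega(x)N^{-1/2},\label{eq:s3}
\end{align}
and, in case (b),
\begin{equation}\label{eq:s4}
|\Gamma^N_{i,a}(t,\mathbf x)-\Gamma_a(t,x_i;\nu)|\le\omega(x_i)\Big(\Delta_t(x_i;\nu_i^{\mathbf x}-\nu)
+\frac1{N\sqrt K}\sum_j\omega(x_j)\Big).
\end{equation}
\end{prop}

\begin{proof}
For $s,s'\le t$, both $m_s(x;\rho)$ and $Q_{s,s'}(x;\rho)$ are integrals against $\rho$ of
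functions of $y^t$ bounded by $b^{2(1+n(x^t)+n(y^t))}$. This gives \eqref{eq:s1}, because powers
of the mass of $\vartheta$ are absorbed by taking $c$ large. Under $\nu^{\otimes N}$ their
integrals against $\nu_i^{\mathbf y}-\nu$ have mean at most $Cb^{2n(x)}/N$ in absolute value and
standard deviation at most $Cb^{2n(x)}/\sqrt N$. Integrating in $s$ and $s'$ gives \eqref{eq:s3}.
The bound \eqref{eq:s2} is immediate in case (a), since $\vartheta$ has an atom at $t$. In case
(b) it is the Gaussian case of Lemma \ref{lem:gauss}.

For \eqref{eq:s4}, fix $\mathbf x$ and put $A_j=b^{1+n(x_i)+n(x_j)}$. The terms of
\eqref{eq:input}, evaluated at $\mathbf x$, are independent. The $j$-th is bounded by
$\chi_{ij}A_j/\sqrt K$, so its centered third absolute moment is at most $8A_j^3/(N\sqrt K)$.
Since $g$ is centered, its mean is $m(x_i;\delta_{x_j})/N$. Its covariance differs from
$Q(x_i;\delta_{x_j})/N$ by at most
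$$
\frac{2A_j^2}{N\sqrt K}+\frac{A_j^2}{NK}+\frac{A_j^2}{N^2}\le\frac{4A_j^2}{N\sqrt K}.
$$
Lemma \ref{lem:gauss} now gives \eqref{eq:s4} for $c$ large.
\end{proof}

\section{The limit law}\label{sec:lim}

We prove Theorem \ref{theo:1}. For $\nu\in\PP$ put
$$
\Phi(\nu)(dx)=E[\Lambda_T(x,U(x;\nu))]\,\p(dx).
$$
This is the law of one neuron with rates $\Gamma_a(t,x;\nu)$. In case (a) this is
\eqref{eq:jacod}, and in case (b) it is Lemma \ref{lem:av} with $N=1$ and $Z_1=(\zeta_k)$. Since
$\Lambda_T\le e^{|\A|T}b^{n(x)}$, the map $\Phi$ sends $\PP$ into itself, and every
self-consistent law belongs to $\PP$.

For $\nu,\nu'\in\PP$ let
$$
D_t(\nu,\nu')=\int\omega\,d|\nu^t-\nu'^t| .
$$
This is nondecreasing in $t$. Moreover $D_T$ is the distance in $L^1(\omega\,d\p)$ between the
densities, so $(\PP,D_T)$ is complete. By \eqref{eq:s1} and \eqref{eq:s2}, the rates associated
with $\nu$ and $\nu'$ differ at time $s\le t$ by at most $\omega(x^t)^2D_s(\nu,\nu')$. They lie in
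$[0,b]$. Changing the factors of \eqref{eq:lik} one at a time, we get
\begin{multline*}
\big|\ell_t(x,\Gamma(\cdot,x;\nu))-\ell_t(x,\Gamma(\cdot,x;\nu'))\big|\\
\le C\omega(x^t)^3\Big(\int_0^tD_s(\nu,\nu')\,ds+\sum_{k:\,\tau_k<t}D_{\tau_k}(\nu,\nu')\Big).
\end{multline*}
Under $\p$ the event times form a Poisson process of rate $|\A|$, so that
$$
\int\omega(x^t)^4\sum_{k:\,\tau_k<t}D_{\tau_k}\,d\p
=|\A|\,c^4\int\omega(x^t)^4\,d\p\int_0^tD_s\,ds .
$$
Multiplying the previous bound by $\omega(x^t)$ and integrating therefore gives
$$
D_t(\Phi(\nu),\Phi(\nu'))\le C\int_0^tD_s(\nu,\nu')\,ds .
$$
Hence $\Phi^k$ has Lipschitz constant at most $(CT)^k/k!$ for $D_T$. It is a contraction for
large $k$, and $\Phi$ has a unique fixed point. \hfill$\bullet$

\section{Coupling the network with independent neurons}\label{sec:cou}

\subsection{The coupling}

We attach to each neuron an independent Poisson clock of rate $b|\A|$ on $[0,T]$. Each ring
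carries an independent mark $(a,z)$, uniform on $\A\times[0,b]$. The histories $X_i$ and
$\bar X_i$ have the same initial state. When the clock of $i$ rings at time $\tau$ with mark
$(a,z)$, the event $(\tau,a)$ is added
\begin{itemize}
\item to $\bar X_i$ if $z\le\Gamma_a(\tau,\bar X_i;\mu)$,
\item to $X_i$ if $z\le\lambda_{i,a}(\tau)$.
\end{itemize}
In case (a) we sample $\eta$ beforehand and take $\lambda_{i,a}(t)=\alpha_a(t,X_i,I_i(t))$. In
case (b) we take $\lambda_{i,a}(t)=\Gamma^N_{i,a}(t,X)$, and at the end we sample $(\chi,\eta)$
from its conditional law given $X$. By Lemma \ref{lem:av}, in both cases $(X,\chi,\eta)$ has the
law of the network. The $\bar X_i$ are i.i.d.\ with law $\mu$, and the construction is symmetric
in the labels.

Let $P_i$ be the total number of rings of the clock of $i$, and put
$$
\omega_i=c^{1+P_i},\qquad\bar\omega=\frac1N\sum_j\omega_j .
$$
The $\omega_i$ are i.i.d., have moments of all orders, and bound $\omega(X_i)$ and
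$\omega(\bar X_i)$.

\begin{defin}
A label $i$ is good at time $t$ if $X_i^t=\bar X_i^t$, and bad otherwise. The weighted fraction
of bad labels is
$$
B(t)=\frac1N\sum_i\omega_i\,\1_{\{i\text{ is bad at time }t\}}.
$$
\end{defin}

\subsection{The number of bad labels}

\begin{prop}\label{prop:bad}
$E\,B(T)\le CK^{-1/2}$.
\end{prop}

\begin{proof}
We first show that, if $i$ is good at time $t$,
\begin{equation}\label{eq:onestep}
\max_a|\lambda_{i,a}(t)-\Gamma_a(t,\bar X_i;\mu)|\le2\omega_i^2B(t)+R_i(t),
\end{equation}
where
$$
R_i(t)=\begin{cases}
b\,\big|\frac1N\sum_{j\ne i}h_t(\bar X_i,\bar X_j,\eta_{ij})-m_t(\bar X_i;\mu)\big|&\text{in case (a),}\\[1mm]
\omega_i\,\Delta_t(\bar X_i;\nu_i^{\bar X}-\mu)+\omega_i\,\bar\omega\,K^{-1/2}&\text{in case (b).}
\end{cases}
$$
In case (a), replacing $X$ by $\bar X$ in the input changes only the terms with $j$ bad, each by
at most $2b^{1+P_i+P_j}/N$. The Lipschitz property of the rates gives \eqref{eq:onestep}. In case
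(b) we use \eqref{eq:s4} and the bound $\Delta_t(X_i;\nu_i^X-\nu_i^{\bar X})\le2\omega_iB(t)$,
which follows from \eqref{eq:s1}.

Condition on the initial state, the clock and the marks of $i$. They determine $\bar X_i$ and
$\omega_i$. The $\bar X_j$, $j\ne i$, remain i.i.d.\ with law $\mu$, and in case (a) the pairs
$(\bar X_j,\eta_{ij})$ remain i.i.d.\ with law $\mu\otimes\pi$. By the variance bound in case (a)
and by \eqref{eq:s3} in case (b), the sum over the rings $\tau$ of the clock of $i$ satisfies
\begin{equation}\label{eq:R}
E\sum_\tau\omega_iR_i(\tau)\le\frac C{\sqrt N}E[P_i\omega_i^3]
+\frac1{\sqrt K}E[P_i\omega_i^2\bar\omega]\le\frac C{\sqrt K}.
\end{equation}

Let $\mathcal G$ be the $\sigma$-algebra generated by the ringing times of all the clocks, without
the marks. The $\omega_i$ are $\mathcal G$-measurable. List the rings as $t_1<t_2<\cdots$ and let
$i_k$ be the label which rings at $t_k$. The mark at $t_k$ is independent of $\mathcal G$, of the
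earlier marks, of the initial states and, in case (a), of $\eta$. Given all these, a good label
$i_k$ becomes bad with probability at most the left hand side of \eqref{eq:onestep}. Therefore
$B_k=E[B(t_k+)\,|\,\mathcal G]$, with $B_0=0$, satisfies
$$
B_k\le\Big(1+\frac{2\omega_{i_k}^3}N\Big)B_{k-1}
+\frac{\omega_{i_k}}N\,E[R_{i_k}(t_k)\,|\,\mathcal G].
$$
Iterating, we obtain
$$
E[B(T)\,|\,\mathcal G]\le\frac{e^{2\Theta}}N\sum_k\omega_{i_k}E[R_{i_k}(t_k)\,|\,\mathcal G],
\qquad\Theta=\frac1N\sum_iP_i\omega_i^3 .
$$
By \eqref{eq:R}, the event $\{\Theta\le E\Theta+1\}$ contributes at most $CK^{-1/2}$ to $EB(T)$.
Its complement has probability at most $C/N$ by Chebyshev's inequality. Since $B(T)\le\bar\omega$,
the Cauchy--Schwarz inequality bounds the contribution of the complement by $CN^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:2}}

By symmetry $P[X_i\ne\bar X_i]\le EB(T)$, which gives \eqref{eq:chaos}.

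To prove \eqref{eq:row}, put $\bar\phi(x,y)=\int\phi(x,y,\eta)\pi(d\eta)$. In case (b), for fixed
$\mathbf x$ the variable $K^{-1}\sum_{j\ne i}\chi_{ij}\phi(x_i,x_j,\eta_{ij})$ has mean
$N^{-1}\sum_{j\ne i}\bar\phi(x_i,x_j)$ and variance at most $1/K$. The bound on the conditional
density in Lemma \ref{lem:av} yields
$$
E\Big|\frac1K\sum_{j\ne i}\chi_{ij}\phi(X_i,X_j,\eta_{ij})-\frac1N\sum_{j\ne i}\bar\phi(X_i,X_j)\Big|
\le\frac{C\,E[b^{2P_i}]}{\sqrt K}.
$$
In both cases it thus remains to bound
$$
\frac1N\sum_{j\ne i}\tilde\phi(X_i,X_j,\eta_{ij})-\int\bar\phi(X_i,y)\mu(dy),
$$
where $\tilde\phi=\phi$ in case (a) and $\tilde\phi=\bar\phi$ in case (b). By \eqref{eq:chaos},
replacing $X$ by $\bar X$ costs at most $CK^{-1/2}$ in $L^1$. After the replacement, and given
$\bar X_i$, the terms are i.i.d., bounded by one, and have mean $\int\bar\phi(\bar X_i,y)\mu(dy)$.
The remaining error is at most $CN^{-1/2}$. \hfill$\bullet$

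\section{Mean-field limit for the stochastic STDP network}\label{sec:stdp}

We prove Theorem \ref{theo:3}. There are two types of events, spike and return, and the initial
state is $(V_0,S_0)$. For a history $x$, let $V_t(x)$ be $1$ or $0$ according to whether the last
event up to time $t$ is a spike or a return, and $V_0$ if there is none. Let $S_t(x)$ be the time
since the last spike, or $S_0+t$ if there is none.

Let $\eta$ consist of $W_0$ and of two independent sequences $(u_k)$ and $(u'_k)$ of uniform
variables on $[0,1]$. The weight $W_t(x,y,\eta)$ starts from $W_0$. At the $k$-th spike $\tau$ of
$x$ it increases by one if $u_k\le p^+(S_{\tau-}(y),W_{\tau-})$. At the $k$-th spike $\tau$ of $y$
it decreases by one if $u'_k\le p^-(S_{\tau-}(x),W_{\tau-})$. Simultaneous spikes have probability
zero and may be treated in any way. We take $K=N$, $g=0$ and
\begin{gather*}
h_t(x,y,\eta)=W_{t-}(x,y,\eta)V_{t-}(y),\\
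\alpha_{\rm spike}(t,x,u)=(1-V_{t-}(x))f(u),\qquad\alpha_{\rm return}(t,x,u)=\beta V_{t-}(x).
\end{gather*}
Since $|W_{t-}|\le|W_0|+n(x^t)+n(y^t)$, Assumptions \ref{ass:1} and \ref{ass:2}(a) hold for $b$
large.

Apply \eqref{eq:row} to $\phi_k(V_t(y),S_t(y),W_t(x,y,\eta))$ and sum over $k$ with weights
$2^{-k}$. The term $j=i$ in $\xi_t^{i,N}$ adds at most $1/N$. This proves the first bound. It allows
us to replace $\mu_t^N(\Psi)$ by $N^{-1}\sum_i\Psi(V_t(X_i),S_t(X_i),\xi_t[X_i])$, at a cost
$CN^{-1/2}$ in $L^1$. By \eqref{eq:chaos} we may then replace $X_i$ by $\bar X_i$ at the same cost.
The result is an average of bounded i.i.d.\ variables with mean $\mu^*_t(\Psi)$, and the second
bound follows. \hfill$\bullet$

\section{Failure of the proposed equation}\label{sec:fail}

We prove Theorem \ref{theo:4}. Let $Y$ and $\eta$ be as in \eqref{eq:xi}. We abbreviate
$$
V_r=V_r(Y),\quad S_r=S_r(Y),\quad W_r=W_r(x,Y,\eta),\quad I_r=m_r(Y;\mu),
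$$
and call $k_r$ the number of spikes of $Y$ in $(0,r]$. For each $r$ we have
$I_r=\int vw\,d\xi_r[Y]$ almost surely. Hence $a_r(s)=E[f(I_r)\,|\,V_r=0,S_r=s]$.

\subsection{The defect is a covariance}

Since $x$ has no spike, $W$ changes only at the spikes of $Y$. The pair $(V,W)$ therefore enters
$(0,w)$ only through a return, at rate $\beta$, and leaves it only through a spike, at rate
$f(I_r)$. Comparing this balance with \eqref{eq:defect} gives
$$
\mathcal E_t(w)=-\int_0^tE\big[f(I_r)-a_r(S_r);\,V_r=0,\ W_r=w\big]dr .
$$
Let $M_r=E[W_r\,|\,Y]$. The weights are integrable, so that
\begin{equation}\label{eq:cov}
\sum_ww\,\mathcal E_t(w)=-\int_0^tH_r\,dr,\qquad H_r=E\big[(f(I_r)-a_r(S_r))M_r;\,V_r=0\big].
\end{equation}
Put $\tilde M_r(s)=EW_0$ for $s\ge r$, and $\tilde M_r(s)=EW_0-Ep^-(s_0+r-s,W_0)$ for $s<r$. If
$k_r=0$ then $S_r\ge r$, and if $k_r=1$ the only spike is at time $r-S_r$. Thus
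$M_r=\tilde M_r(S_r)$ on $\{k_r\le1\}$. By the definition of $a_r$, subtracting a function of $S_r$
from $M_r$ does not change $H_r$. We conclude that
\begin{equation}\label{eq:H}
H_r=E\big[(f(I_r)-a_r(S_r))(M_r-\tilde M_r(S_r));\,V_r=0,\ k_r\ge2\big].
\end{equation}

\subsection{Small time asymptotics}

We introduce the Markov operators on $\Z$
$$
P_s^\pm\phi(w)=\phi(w)+p^\pm(s,w)\big[\phi(w\pm1)-\phi(w)\big]
$$
and, writing ${\rm id}$ for the identity function, the constants
$$
J_k=E\big[V_0\,\big((P^+_{S_0})^k{\rm id}\big)(W_0)\big],\qquad
q(s_0)=E\big[\big(P^-_{s_0}\,p^-(s_0,\cdot)\big)(W_0)\big].
$$
Assumption \ref{ass:3} gives $q(s_0)>0$ and
$J_2-J_1=E[V_0\,(P^+_{S_0}\,p^+(S_0,\cdot))(W_0)]>0$. It also gives $f>0$, since $f$ is
nonnegative and strictly increasing. We shall use that the number of events of $Y$ in $[0,r]$ is
stochastically bounded by a Poisson variable of mean $2br$.

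{\bf The input.} Let $k\le2$. We claim that $m_r(y;\mu)\to J_k$ as $r\to0$, uniformly over the
histories $y$ with exactly $k$ spikes before $r$. The presynaptic histories with an event in
$[0,r]$ have probability $O(r)$ and contribute $O(r)$ to $m_r(y;\mu)$. For the other ones the state
is still $V_0$, and the weight has undergone $k$ potentiation trials at presynaptic ages in
$[S_0,S_0+r]$. The claim follows from the continuity of $p^+$ and dominated convergence.

{\bf The averaged rate.} We claim that
\begin{equation}\label{eq:ar}
a_r(s)=f(J_1)+o(1)\quad\text{as }r\to0,\text{ uniformly for almost all }s\in(0,r).
\end{equation}
On $\{V_r=0,k_r=1\}$ the density of $S_r$ at $s$ is at least $s/C$ for small $r$. Indeed it suffices
that $V_0=0$, that $Y$ spikes at $r-s$, at a rate close to $f(J_0)>0$, and that its only other event
is a return during the remaining time $s$. On $\{V_r=0,k_r\ge2\}$ the density is at most $Cr^2s$,
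because there must be two events before $r-s$, a spike at $r-s$, and an event after it. Hence
$P[k_r\ge2\,|\,V_r=0,S_r=s]\le Cr^2$. Since $s<r$ forces $k_r\ge1$, \eqref{eq:ar} follows from the
previous claim.

{\bf The leading histories.} The event in \eqref{eq:H} requires at least four events in $[0,r]$. The
integrand is bounded by $C(1+k_r)$, so the histories with five or more events contribute $O(r^5)$.
With exactly four, we must have $V_0=0$ and the sequence spike, return, spike, return. By
\eqref{eq:jacod} and the first claim, this has probability
$$
P[V_0=0]\,f(J_0)\,\beta\,f(J_1)\,\beta\,\frac{r^4}{24}\,(1+o(1)).
$$
Uniformly on these histories, $f(I_r)-a_r(S_r)\to f(J_2)-f(J_1)$. The two depression trials take
place at postsynaptic ages in $[s_0,s_0+r]$, so we also have, uniformly,
$$
M_r-\tilde M_r(S_r)\to E\big[\big((P^-_{s_0})^2{\rm id}-P^-_{s_0}{\rm id}\big)(W_0)\big]=-q(s_0).
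$$
Inserting these limits in \eqref{eq:H} and \eqref{eq:cov} proves \eqref{eq:t5}, with
\begin{equation}\label{eq:kappa}
\kappa(s_0)=\frac{\beta^2}{120}\,P[V_0=0]\,f(J_0)f(J_1)\big[f(J_2)-f(J_1)\big]\,q(s_0)>0 .
\end{equation}

\subsection{Conclusion}

Write $\xi_t^{s_0}$ for $\xi_t[x]$ when $x$ has initial age $s_0$ and no spike up to time $t$. It does
not otherwise depend on $x$. By \eqref{eq:xi}, under $\mu_t^*$ we have $\xi=\xi_t^{s-t}$ almost surely
on $\{s\ge t\}$.

Suppose that a solution $(V^*,S^*,\xi^*)$ of the proposed system has time marginals $\mu^*_t$. Its
coefficient $a_t$ is then the one used above. Before its first spike $S^*_t=S_0^*+t$. Hence, almost
surely, $\xi^*_t=\xi_t^{S_0^*}$ for all rational $t$ and for almost all $t$ before that spike. The
proposed equation then forces the left hand side of \eqref{eq:t5}, with $s_0=S^*_0$, to vanish for all
small rational $t$. This contradicts $\kappa(S_0^*)>0$. \hfill$\bullet$

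\appendix
\section{Proof of Lemma \ref{lem:gauss}}\label{sec:app}

We may suppose that $\alpha_a(t,x,\cdot)\not\equiv0$. Put $n=n(x^t)$ and let $G(u)$ be either
$F_t(x,u)$ or $\alpha_a(t,x,u(t))F_t(x,u)$. By \eqref{eq:Fbound} and \eqref{eq:Gamma}, it suffices to
prove the stated bound for $|EG(U)-EG(U')|$. We can write
$$
G(u)=\exp\int\psi(s,u(s))\,\vartheta(ds).
$$
Here $\psi(\tau_k,\cdot)$ is $\log\alpha_{a_k}(\tau_k,x,\cdot)$, or $0$ for a vanishing rate,
$\psi(t,\cdot)$ is $0$ or $\log\alpha_a(t,x,\cdot)$, and $\psi(s,\cdot)=\sum_{a'}(1-\alpha_{a'}(s,x,\cdot))$
at all other times. By Assumption \ref{ass:2}(b), $\psi$ and its first three derivatives in $u$ are
bounded by a constant. In particular
\begin{equation}\label{eq:lip}
|G(u+v)-G(u)|\le C^{1+n}\int|v|\,d\vartheta .
\end{equation}
Thus $G$ is continuous on $L^2(\vartheta)$, and its mean under a Gaussian process depends only on the
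mean and the covariance of that process.

The third derivative of $\theta\mapsto G(u+\theta v)$ equals
$$
G\cdot\Big[\Big(\int\psi'v\,d\vartheta\Big)^3+3\int\psi'v\,d\vartheta\int\psi''v^2d\vartheta
+\int\psi'''v^3d\vartheta\Big],
$$
with $G$ and the derivatives of $\psi$ evaluated at $u+\theta v$. By H\"older's inequality it is bounded
by $C^{1+n}\int|v|^3d\vartheta$, uniformly in $u$. For a centered process $Y$ with covariance $Q^Y$,
Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
\big|EG(u+Y)-G(u)-\tfrac12\mathcal H_u(Q^Y)\big|\le C^{1+n}\int E|Y|^3d\vartheta,
\end{equation}
where
\begin{multline*}
\mathcal H_u(Q)=G(u)\Big[\int\psi''(s,u(s))Q(s,s)\,\vartheta(ds)\\
+\iint\psi'(s,u(s))\psi'(s',u(s'))Q(s,s')\,\vartheta(ds)\vartheta(ds')\Big].
\end{multline*}
The map $\mathcal H_u$ is linear and $|\mathcal H_u(Q)|\le C^{1+n}\|0,Q\|_{t,x}$.

Let $\tilde Y_j$ be independent centered Gaussian processes with the covariances of the $Y_j$,
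constructed as in \eqref{eq:U}. Then $E|\tilde Y_j(s)|^3\le2E|Y_j(s)|^3$. We replace the $Y_j$ by the
$\tilde Y_j$ one at a time and apply \eqref{eq:taylor} conditionally on the other terms. The second order
terms cancel. Hence the Gaussian process $\tilde U=m+\sum_j\tilde Y_j$ satisfies
$$
|EG(U)-EG(\tilde U)|\le C^{1+n}\sum_j\int E|Y_j|^3d\vartheta .
$$
If $U$ is Gaussian this step is not needed.

It remains to compare $\tilde U$ and $U'$. By \eqref{eq:lip} we may replace $m'$ by $m$, at a cost
$C^{1+n}\int|m-m'|d\vartheta$. For any integer $L$, each of the two centered Gaussian processes has the
law of $L^{-1/2}$ times the sum of $L$ independent copies of itself. We exchange these summands one at a
time. By \eqref{eq:taylor}, each exchange costs at most
$$
C^{1+n}L^{-1}\|0,Q-Q'\|_{t,x}+O(L^{-3/2}).
$$
Summing over the $L$ exchanges and letting $L\to\infty$ concludes the proof. \hfill$\bullet$

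\end{document}
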